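\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of Tran's theorem on the zeros of\\
polynomials with a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tran proved that, for large $m$, the zeros of the polynomials $H_m(z)$
generated by $1/(1+B(z)t+A(z)t^n)$, apart from zeros of $A$, lie on an
explicit curve and become dense in it. We give a short, self-contained proof
that works for every $m$. It rests on two observations about the normalized
recurrence: signs persist for at least $n$ steps, and a positive combination
of $n-1$ consecutive terms is exactly a sine. No asymptotic estimates or
theorems on real-rooted polynomials are needed.
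\end{abstract}

\section{Introduction}

Fix an integer $n\ge2$ and polynomials $A,B\in\mathbb C[z]$ with
$A\not\equiv0$. Define $H_m$ by
\[
\sum_{m\ge0}H_m(z)t^m=\frac1{1+B(z)t+A(z)t^n},
\]
and put
\[
R(z)=\frac{(-B(z))^n}{A(z)},\qquad
L=\frac{n^n}{(n-1)^{n-1}},\qquad
\mathcal C=\{z\in\mathbb C: A(z)\ne0,\ R(z)\in[0,L]\}.
\]
Thus $\mathcal C$ is given by $\Im(B^n/A)=0$ and $0\le(-1)^n\Re(B^n/A)\le L$.

\begin{theorem}\label{main}
\textup{(a)} For every $m\ge0$, every zero $z$ of $H_m$ with $A(z)\ne0$ lies
on $\mathcal C$.

\textup{(b)} Suppose that $R$ is nonconstant. If an open set
$U\subset\mathbb C$ meets $\mathcal C$, then $U\cap\mathcal C$ contains a zero
of $H_m$ for every sufficiently large $m$.
\end{theorem}

This is the main theorem of Tran \cite{T15}, except that (a) is proved there
only for $m>C(n)$. The assumptions that $n\ge2$ and that $R$ is nonconstant
are implicit in \cite{T15}. Density can fail without them
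(see Section~\ref{remarks}).

\paragraph{Previous work.}
Tran conjectured Theorem~\ref{main} and proved it for $n=2,3,4$ in \cite{T14}.
His proof for general $n$ and large $m$ \cite{T15} uses a $q$-discriminant,
partial fractions, the argument principle, asymptotic estimates in three ranges
and at two endpoints, and a computer check for $n<90$. Forg\'acs and Tran
\cite{FT} extended the approach to other denominators, again for large $m$.

Parts of the theorem have shorter derivations from general results.
B\"ogvad, Ndikubwayo and Shapiro \cite{BNS} showed that $R$ is real at the
zeros for every $m$, and treated more general trinomials. They reduce the
problem to one variable and quote Yu's real-rootedness theorem for rays in
Pascal's triangle \cite{Yu}. This gives neither the bound $L$ nor density.
The same real-rootedness follows from the Chudnovsky--Seymour theorem on
claw-free graphs \cite{CS}, or from an induction on interlacing polynomials;
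see \cite{AA} for a recent treatment of these polynomials.

For $A=1/(n-1)$ and $B=-z$, the $H_m$ are constant multiples of the derivatives
of the Faber polynomials of a hypocycloid. Eiermann and Varga \cite{EV} studied
the zeros of these Faber polynomials and of their derivatives using
Perron--Frobenius theory, oscillation matrices and the Schmidt--Spitzer theory
of banded Toeplitz matrices. He and Saff \cite{HS} determined the location and
density of the zeros of the Faber polynomials. The general case reduces to this
special one, so we claim no priority for the statement of Theorem~\ref{main},
even for small $m$.

\paragraph{What is new.}
Our contribution is the proof. The shortest route to the full theorem that we
can assemble from the literature has three separate parts: a real-rootedness
theorem, a bound for the extreme zero, and a theorem on limits of zeros such as
that of Beraha, Kahane and Weiss \cite{BKW}. The last part also requires a
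comparison of the moduli of the characteristic roots. We replace all three
parts by one exact sign computation, Proposition~\ref{signs}, which also places
each zero in its own explicit interval. Beyond elementary calculus and algebra,
we use only that a nonconstant rational function is an open map.

The reduction \eqref{reduce} is essentially that of \cite{BNS}. The
parametrization \eqref{xi}, the trinomial in \eqref{factor} and the plan of
counting sign changes come from \cite{T15}. Lemma~\ref{runs} is a discrete form
of the familiar slow oscillation of delay equations with negative feedback
(see, for example, \cite[Section~2]{IS}). The step that we believe to be new is
to combine it with the positive identity of Lemma~\ref{sine}. No result from
these sources is assumed below.

\section{The proof}

Define real polynomials $G_m(x)$ by $\sum_{m\ge0}G_m(x)t^m=1/(1-t+xt^n)$,
that is,
\begin{equation}\label{rec}
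G_0=\dots=G_{n-1}=1,\qquad G_m=G_{m-1}-xG_{m-n}\quad(m\ge n).
\end{equation}
By induction, $\deg G_m\le\lfloor m/n\rfloor$. Replacing $t$ by $-B(z)t$ and
$x$ by $1/R(z)$ in the generating function gives
\begin{equation}\label{reduce}
H_m(z)=(-B(z))^m\,G_m\bigl(1/R(z)\bigr)\qquad\text{if }A(z)B(z)\ne0.
\end{equation}

For $0<\theta<\pi/n$ write $s_j=\sin j\theta$, so that $s_1,\dots,s_n>0$,
and set
\begin{equation}\label{xi}
\xi(\theta)=\frac{s_1}{s_n}\Bigl(\frac{s_{n-1}}{s_n}\Bigr)^{n-1}.
\end{equation}
For $1\le j<n$ the ratio $s_j/s_n$ is strictly increasing in $\theta$, because
$s_j's_n-s_js_n'$ vanishes at $0$ and has derivative $(n^2-j^2)s_js_n>0$.
Taking limits at the endpoints, we see that $\xi$ is a continuous increasing
bijection from $(0,\pi/n)$ onto $(1/L,\infty)$.

\begin{lemma}\label{runs}
Let $x>0$, and let $(v_j)_{j\ge0}$ be a real sequence with $v_0=\dots=v_{n-1}$
and $v_j=v_{j-1}-xv_{j-n}$ for $j\ge n$. Split it into maximal runs of positive
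terms and maximal runs of nonpositive terms. Then every run has at least $n$
terms.
\end{lemma}

\begin{proof}
The first run has at least $n$ terms. Suppose that a run with at least $n$
terms ends at $v_{a-1}$, and consider the differences
$v_j-v_{j-1}=-xv_{j-n}$ for $a<j<a+n$. If the run is positive, they are
negative, so $0\ge v_a>\dots>v_{a+n-1}$. If the run is nonpositive, they are
nonnegative, so $0<v_a\le\dots\le v_{a+n-1}$. In both cases the next run has at
least $n$ terms.
\end{proof}

\begin{lemma}\label{sine}
Let $0<\theta<\pi/n$, $x=\xi(\theta)$ and $\rho=s_n/s_{n-1}$. For every
$N\ge n-2$,
\begin{equation}\label{avg}
\sin(N+1)\theta=\frac{s_1}{s_{n-1}}
\sum_{j=0}^{n-2}s_{n-1-j}\,\rho^{N-j}\,G_{N-j}(x).
\end{equation}
Thus $\sin(N+1)\theta$ is a linear combination of
$G_{N-n+2}(x),\dots,G_N(x)$ with positive coefficients.
\end{lemma}

\begin{proof}
Put $D(t)=1-2t\cos\theta+t^2$ and $Q(t)=\sum_{j=0}^{n-2}s_{n-1-j}t^j$.
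Since $s_0=0$ and $s_{j+1}-2s_j\cos\theta+s_{j-1}=0$, we have
$D(t)\sum_{N\ge0}s_{N+1}t^N=s_1$ and
\begin{equation}\label{factor}
D(t)Q(t)=s_{n-1}-s_nt+s_1t^n=s_{n-1}\bigl(1-\rho t+x(\rho t)^n\bigr).
\end{equation}
Hence, as formal power series,
\[
\sum_{N\ge0}s_{N+1}t^N=\frac{s_1}{D(t)}
=\frac{s_1}{s_{n-1}}\,Q(t)\sum_{i\ge0}G_i(x)(\rho t)^i .
\]
Compare the coefficients of $t^N$.
\end{proof}

\begin{proposition}\label{signs}
Let $m\ge0$ and $p=\lfloor m/n\rfloor$. The multiples of $\pi/(m+n+1)$ in
$(0,\pi/n)$ are
\[
\theta_k=\frac{k\pi}{m+n+1},\qquad 1\le k\le p+1,
\]
and they satisfy $(-1)^{k-1}G_m(\xi(\theta_k))>0$. Consequently $G_m$ has
exactly one zero in each interval $(\xi(\theta_k),\xi(\theta_{k+1}))$,
$1\le k\le p$, and no other zeros in $\mathbb C$.
\end{proposition}

\begin{proof}
The inequality $k\pi/(m+n+1)<\pi/n$ means $kn\le m+n$, that is, $k\le p+1$.
Fix $\theta=\theta_k$ and put $v_j=(-1)^{k-1}G_j(\xi(\theta))$.

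Suppose that $v_m\le0$. By \eqref{rec} and Lemma~\ref{runs}, $v_m$ is one of
$n-1$ consecutive nonpositive terms $v_{N-n+2},\dots,v_N$. Here $N\ge n-2$ and
$m\le N\le m+n-2$. Lemma~\ref{sine} gives $(-1)^{k-1}\sin(N+1)\theta\le0$.
But $(N+1)\theta=k\pi-(m+n-N)\theta$ and $2\le m+n-N\le n$, so
\[
(-1)^{k-1}\sin(N+1)\theta=s_{m+n-N}>0 .
\]
This contradiction shows that $v_m>0$.

By the intermediate value theorem, $G_m$ has a zero in each of the $p$ disjoint
intervals. It is a nonzero polynomial of degree at most $p$, so these are all
its zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Let $H_m(z)=0$ and $A(z)\ne0$. If $B(z)=0$, then $R(z)=0$. Otherwise
$1/R(z)$ is a zero of $G_m$ by \eqref{reduce}, so it lies in $(1/L,\infty)$ by
Proposition~\ref{signs}. In both cases $z\in\mathcal C$.

(b) Remove the finitely many zeros of $A$ from $U$. Since $R$ is nonconstant,
$R(U)$ is open. It meets $[0,L]$, hence also $(0,L)$. It therefore contains
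$1/\xi(\theta)$ for all $\theta$ in some nonempty open interval
$I\subset(0,\pi/n)$. As soon as $2\pi/(m+n+1)$ is less than the length of $I$,
this interval contains two consecutive points $\theta_k,\theta_{k+1}$.
By Proposition~\ref{signs}, $G_m(\xi(\theta))=0$ for some $\theta$ between
them. Choose $z\in U$ with $R(z)=1/\xi(\theta)$. Then $z\in\mathcal C$ and
$B(z)\ne0$, and $H_m(z)=0$ by \eqref{reduce}.
\end{proof}

\section{Remarks}\label{remarks}

\paragraph{Examples.}
For $n=2$ the sum in \eqref{avg} has one term, and the identity is the
Chebyshev formula $U_N(\cos\theta)=\sin(N+1)\theta/\sin\theta$.
For $n=3$ and $m=6$ we have $G_6=1-4x+x^2$. Its zeros, approximately $0.27$ and
$3.73$, are separated by the points $\xi(k\pi/10)\approx0.20,\ 0.62,\ 24.8$
for $k=1,2,3$.

\paragraph{Distribution of the zeros.}
Let $0<\theta<\pi/n$ and $K=\lfloor(m+n+1)\theta/\pi\rfloor$.
By Proposition~\ref{signs}, the number of zeros of $G_m$ in $(1/L,\xi(\theta)]$
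is $K-1$ or $K$. So in the variable $\theta$ the zeros become uniformly
distributed, with a counting error that is bounded independently of $m$.

\paragraph{Degenerate cases.}
If $R$ is constant, then $\mathcal C$ is empty or is the plane minus a finite
set, so it is not a curve. Part (a) still holds, but density can fail: for
$n=2$, $A=1$, $B=-2$ we have $\mathcal C=\mathbb C$ and $H_m=m+1$.

If $n=1$, then $H_m=(-A-B)^m$. Part (a) is trivial with $L=1$, and density
fails for $A=1$, $B=z$, where $\mathcal C=[-1,0]$.

Finally, one may prefer to include in the curve those zeros of $A$ at which $R$
has a removable singularity with value in $[0,L]$. A nonconstant $R$ is an open
map, so these points lie in the closure of $\mathcal C$, and (b) applies to
their neighbourhoods too.

\end{document}
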